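\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hp}{\hat{\partial}}

\begin{document}

\title{\bf The Chern-Simons phase of Kaluza-Klein theories\\
and its uplift to Einstein gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Einstein gravity on $M_3\times K$, with all Kaluza-Klein modes retained,
contains a Chern-Simons theory for an infinite-dimensional spin-2 algebra.
So far this theory has been isolated by deleting the scalar fields by hand.
We show that it is a phase of a single polynomial action. For any closed
manifold $K$ we couple the Chern-Simons theory to a Higgs field $H^{mn}$,
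which enters at most quadratically, and prove equivalence with first-order
gravity on $M_3\times K$ without inverting $H$. The complete spin-2
transformations are derived and are polynomial in $H$. The rank of $H$ is
conserved. Positive definite $H$ gives Einstein gravity, while $H=0$ is a
consistent truncation to the Chern-Simons theory. Finally we determine which
Chern-Simons solutions are limits of Ricci-flat metrics under a uniform
decompactification of $K$. Near a compact, connected, proper subset of a
spacelike surface, they are exactly those whose Kaluza-Klein holonomy
preserves a Riemannian metric on $K$.
\end{abstract}

\section{Introduction}

The massive gravitons of a Kaluza-Klein theory are one of the few known
examples of consistently interacting massive spin-2 fields. Their consistency
is due to the higher-dimensional diffeomorphisms, which act in the lower
dimension as an infinite-dimensional, spontaneously broken gauge symmetry
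\cite{DD}. In Yang-Mills theory spontaneous breaking has a concrete meaning.
There is one action, polynomial in a Higgs field, and the symmetric theory is
recovered where this field vanishes. One would like to describe the
Kaluza-Klein tower in the same way.

Three external dimensions are the natural place to try, since gravity is then
a Chern-Simons theory \cite{AT,Witten}. Hohm showed in \cite{H1} that for
four-dimensional gravity on a circle the spin-2 tower, the Kaluza-Klein
vectors and their duals form one Chern-Simons connection, and that the full
theory results from coupling it to scalars. The construction was extended to
higher-dimensional internal spaces in \cite{H2}. It was made duality
covariant, with the scalar-dependent spin-2 transformations included, in
\cite{HS1,HS2}. Its most general version is the Leibniz-Chern-Simons theory of
Hohm and Samtleben \cite{HS3}. More recently the Higgs mechanism has been
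developed perturbatively around Kaluza-Klein vacua \cite{E1,E2}.

In these formulations the Chern-Simons theory is not a sector of the full
theory. The unbroken theory of \cite{H1,H2} is a limit of vanishing gauge
coupling and so has a different action. At finite coupling the Chern-Simons
theory is obtained by setting the scalar matrix to zero, although the action
contains its inverse. It is stressed in \cite{HS3} that this step is formal,
and that it is not expected to be a consistent truncation. This leaves three
questions.
\begin{itemize}
\item[(i)] Is there a form of the full theory, and of its spin-2 symmetries,
that stays regular when the scalars vanish?
\item[(ii)] If so, does every Chern-Simons solution extend to a solution of
the full field equations?
\item[(iii)] Which Chern-Simons solutions are approached by non-degenerate
solutions of the Einstein equations?
\end{itemize}

We address these questions for pure gravity on $M_3\times K$, with $K$ an
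arbitrary closed manifold. The starting observation is that the densitized
inverse metric $\fg^{MN}$ is \emph{linear} in a suitable scalar matrix
$H^{mn}$ when it is written in terms of the Chern-Simons fields. The locus
$H=0$ consists of the densities of rank three. The first-order action is
regular there, and we show that it reduces there to the action of
\cite{H1,H2}. This leads to the polynomial action (\ref{action}) and the
transformations (\ref{spin2}), which answer (i). Question (ii) has a positive
answer whenever $M_3=\mathbb{R}\times\Sigma$. For (iii) we obtain a necessary
and sufficient condition, which is global on $K$ and applies near any compact,
connected, proper subset of a spacelike surface.

Several ingredients have a history of their own. The cubic first-order action
is classical, see \cite{Deser,CR}, and so is the idea that degenerate metrics
describe an unbroken phase \cite{Witten,Percacci}. Degenerate solutions of
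four-dimensional gravity were related to lower-dimensional theories in
\cite{Jacobson,LW,Baez}. The closest of these works is that of Lewandowski
and Wi\'sniewski \cite{LW}. They found that the rank-two sector of Ashtekar's
Hamiltonian theory is preserved in time and consists locally of
$(2+1)$-dimensional vacuum spacetimes carrying an additional complex field.
Degenerate inverse metrics of this kind also underlie $p$-brane Carroll
geometry \cite{Carroll}. What we add is the off-shell identification of the
rank-three sector with the infinite-dimensional Chern-Simons theory for every
$K$, the polynomial couplings that complete it to the Kaluza-Klein theory,
and the uplift to Ricci-flat metrics.

Sec.~2 recalls the Chern-Simons theory. The polynomial action and its
symmetries are derived in sec.~3, and its phases and their uplift are analyzed
in sec.~4. Sec.~5 discusses the results and their limits. The estimates needed
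for the uplift are proved in the appendix.

\section{Chern-Simons theory for the topological fields on $M_3\times K$}

Let $K$ be a closed connected manifold of dimension $d\geq1$. All fields are
smooth and depend on the coordinates $x^\mu$ of $M_3$ and $y^m$ of $K$.
Differential forms refer to $M_3$. We use the signature $(-,+,+)$ and
$\varepsilon_{012}=1$, and we drop total derivatives in actions. A tensor on
$K$ has weight $w$ if its Lie derivative $\cL_v$ contains the term
$w\,\partial_mv^m$. The gauge coupling of \cite{H1} is absorbed into $y^m$.

The algebra of \cite{H1,H2} can be written without a mode expansion. Vector
fields $v^m(y)$ and Lorentz parameters $\lambda^{ab}(y)$ form a Lie algebra,
\begin{equation}
 [(v,\lambda),(v',\lambda')]=\big([v,v'],\;
 v^m\partial_m\lambda'-v'^m\partial_m\lambda+[\lambda,\lambda']\big)\;.
\end{equation}
They are paired with fields $\sigma_m(y)$ and $\rho^a(y)$ of weight one by
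\begin{equation}\label{pairing}
 \langle(v,\lambda),(\sigma,\rho)\rangle=\int_K d^dy\,
 \big(v^m\sigma_m+\varepsilon_{abc}\,\rho^a\lambda^{bc}\big)\;.
\end{equation}
We adjoin the $(\sigma,\rho)$ as an abelian ideal in the coadjoint
representation,
\begin{equation}\label{coad}
 [(v,\lambda),(\sigma,\rho)]=\big(\cL_v\sigma_m
 +\varepsilon_{abc}\,\rho^a\partial_m\lambda^{bc},\;
 \cL_v\rho^a+\lambda^a{}_b\rho^b\big)\;,
\end{equation}
so that (\ref{pairing}) becomes an invariant non-degenerate form. For $K=S^1$
the Fourier modes of $v,\lambda,\rho,\sigma$ are, up to normalization, the
generators $Q^n,J_a^n,P_a^n,e_n$ of \cite{H1}. The term with
$\partial_m\lambda$ is the central extension of the affine Poincar\'e algebra
found there.

For the connection $\mathcal{A}=(-A^m,\omega^{ab};-B_m,e^a)$ the Chern-Simons
action is
\begin{equation}\label{CS}
 S_{\rm CS}=\int_Kd^dy\int_{M_3}\big(\varepsilon_{abc}\,e^a\wedge R^{bc}
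 +B_m\wedge F^m\big)\;,
\end{equation}
where
\begin{equation}
 D_\mu=\partial_\mu-\cL_{A_\mu}\;,\quad
 F^m=dA^m-A^n\wedge\partial_nA^m\;,\quad
 R^{ab}=D\omega^{ab}+\omega^a{}_c\wedge\omega^{cb}\;.
\end{equation}
Its field equations are
\begin{equation}\label{CSeom}
 F^m=0\;,\quad R^{ab}=0\;,\quad De^a+\omega^a{}_b\wedge e^b=0\;,\quad
 DB_m+\varepsilon_{abc}\,e^a\wedge\partial_m\omega^{bc}=0\;.
\end{equation}
The parameters $\sigma_m$ generate the shifts $B_m\to B_m+D\sigma_m$. We
always take the dreibein to be invertible, with $e=\det e_\mu^a>0$ and
$g_{\mu\nu}=e_\mu^ae_{\nu a}$, and use it to move and convert external indices.

\section{Polynomial form of the Kaluza-Klein theory}

In this section we complete (\ref{CS}) to the full theory. The action is
stated in sec.~3.1 and derived in sec.~3.2. Its spin-2 symmetries follow in
sec.~3.3.

\subsection{Higgs field and matter couplings}

We introduce a symmetric Higgs field $H^{mn}$ of weight $-2$, a field
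$P^a_{mn}=P^a_{nm}$ of weight one, and a torsion-free connection
$\gamma^p_{mn}$ on $K$ with Ricci tensor $R_{mn}(\gamma)$. No condition is
imposed on $H$. The dual vector is traded for a Lorentz connection along $K$
by the invertible redefinition
\begin{equation}\label{BOmega}
 B_m=\varepsilon_{abc}\,e^a\,\Omega_m^{bc}\;.
\end{equation}
Let $\cD_m$ be the internal covariant derivative built from $\gamma$ and
$\Omega$. It does not act on the indices $\mu,\nu$. With
$\gamma_m=\gamma^p_{pm}$ one has, for example,
\begin{equation}
 \cD_me^a_\mu=\partial_me^a_\mu-\gamma_me^a_\mu+\Omega_m{}^a{}_be^b_\mu\;.
\end{equation}
The action is $S=S_{\rm CS}+S_H$ with
\begin{equation}\label{action}
\begin{split}
 S_H=\int d^3x\,d^dy\;e\,\Big[&-e_a^\mu P^a_{mn}D_\mu H^{mn}
 +H^{mn}\big(R_{mn}(\gamma)-e_a^\mu\,\cD_m\cD_ne^a_\mu\big)\\
 &+\big(H^{mn}H^{pq}+H^{mp}H^{nq}\big)P^a_{mn}P_{a\,pq}\Big]\;.
\end{split}
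\end{equation}
Since $e\,e^\mu_a$ is quadratic in the dreibein, $S$ is a polynomial in
$e^a_\mu,\omega,A,\Omega,H,P,\gamma$ and their derivatives.

We are going to compare it with the first-order action in $3+d$ dimensions,
\begin{equation}\label{Pal}
 S_1=\int d^3x\,d^dy\;\fg^{MN}\hat R_{MN}(\nabla)\;,
\end{equation}
for a symmetric density $\fg^{MN}$ and an independent torsion-free connection
$\nabla$. We write
\begin{equation}\label{gothic}
 \fg=e\,\big(g^{\mu\nu}E_\mu\otimes E_\nu
 +H^{mn}\,\partial_m\otimes\partial_n\big)\;,\qquad
 E_\mu=\partial_\mu-A_\mu^m\partial_m\;.
\end{equation}
Because $\det(eg^{\mu\nu})=-e$, the fields $(g,A,H)$ parametrize exactly the
densities with a Lorentzian external block. The claim is the following.

\medskip\noindent
\emph{For arbitrary $H$, the actions $S$ and $S_1$ agree after the elimination
of auxiliary fields. These fields are determined algebraically and uniquely,
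by expressions that are polynomial in $H$.}
\medskip

If $H$ is positive definite, it defines a metric $G_{mn}$ on $K$ through
\begin{equation}\label{HG}
 H^{mn}=\frac{G^{mn}}{\det G}\;,
\end{equation}
and $\fg$ is the densitized inverse of the Kaluza-Klein metric
\begin{equation}\label{KK}
 ds^2=(\det G)^{-1}g_{\mu\nu}dx^\mu dx^\nu+G_{mn}(dy^m+A^m)(dy^n+A^n)\;.
\end{equation}
In this region $S$ therefore describes Einstein gravity. For $d=1$ one has
$H=\phi^{-2}$ in the notation of \cite{H1}, and the dual scalars used there
are restored by the St\"uckelberg substitution $B_m\to B_m+D\varphi_m$. On a
torus with constant $H$, the term with $\cD_m\cD_ne^a_\mu$ gives the mode of
momentum $k_m$ a Pauli-Fierz mass squared $H^{mn}k_mk_n$.

\subsection{Equivalence with first-order gravity}

The frame $(E_\mu,\partial_m)$ has unit determinant and satisfies
\begin{equation}
 [E_\mu,E_\nu]=-F^m_{\mu\nu}\partial_m\;,\qquad
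 [E_\mu,\partial_m]=\partial_mA^n_\mu\,\partial_n\;.
\end{equation}
The general torsion-free connection is thus
\begin{equation}\label{conn}
\begin{split}
 \nabla_{E_\mu}E_\nu&=\Gamma^\rho_{\mu\nu}E_\rho
   +\big(U^m_{\mu\nu}-\tfrac12F^m_{\mu\nu}\big)\partial_m\;,\\
 \nabla_{\partial_m}E_\nu&=Y_m{}^\rho{}_\nu E_\rho+L_\nu{}^p{}_m\partial_p
   =\nabla_{E_\nu}\partial_m-\partial_mA^p_\nu\,\partial_p\;,\\
 \nabla_{\partial_m}\partial_n&=P^\rho_{mn}E_\rho+\gamma^p_{mn}\partial_p\;,
\end{split}
\end{equation}
where $\Gamma,U,P,\gamma$ are symmetric in their lower indices. We denote the
traces by $\Gamma_\mu=\Gamma^\rho_{\rho\mu}$, $L_\mu=L_\mu{}^p{}_p$ and
$Y_m=Y_m{}^\rho{}_\rho$. Inserting (\ref{conn}) into
$[\nabla_X,\nabla_Z]-\nabla_{[X,Z]}$ and taking the trace gives
\begin{align}
 \hat R_{(\mu\nu)}&=R_{(\mu\nu)}(\Gamma)-D_{(\mu}L_{\nu)}
  +\Gamma^\rho_{\mu\nu}L_\rho-L_\mu{}^p{}_qL_\nu{}^q{}_p\nonumber\\
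  &\quad+(\partial_m+\gamma_m+Y_m)U^m_{\mu\nu}
  -2Y_m{}^\rho{}_{(\mu}U^m_{\nu)\rho}
  -Y_m{}^\rho{}_{(\mu}F^m_{\nu)\rho}\;,\label{Ric1}\\
 \hat R_{(mn)}&=R_{(mn)}(\gamma)-\partial_{(m}Y_{n)}+\gamma^p_{mn}Y_p
  -Y_m{}^\rho{}_\sigma Y_n{}^\sigma{}_\rho\nonumber\\
  &\quad+(D_\rho+\Gamma_\rho+L_\rho)P^\rho_{mn}
  -2L_\rho{}^p{}_{(m}P^\rho_{n)p}\;.\label{Ric2}
\end{align}
Here $R_{\mu\nu}(\Gamma)$ is the usual Ricci tensor with
$\partial_\mu\to D_\mu$, and $\Gamma$, $L$ and $P^\rho_{mn}$ have weight zero.
The Lagrangian of (\ref{Pal}) is
$e\,(g^{\mu\nu}\hat R_{\mu\nu}+H^{mn}\hat R_{mn})$. We bring it to the form
(\ref{action}) in three steps.

First, $U$ is a Lagrange multiplier. It imposes
\begin{equation}\label{Ueq}
 (\partial_m-\gamma_m)(eg^{\mu\nu})
 +e\,\big(2Y_m{}^{(\mu\nu)}-g^{\mu\nu}Y_m\big)=0\;.
\end{equation}
The map $X^{\mu\nu}\mapsto2X^{\mu\nu}-g^{\mu\nu}X^\rho{}_\rho$ is invertible
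on symmetric tensors in three dimensions. Hence (\ref{Ueq}) determines
$Y_m{}^{(\mu\nu)}$, and the field equation of $Y_m{}^{(\mu\nu)}$ determines
$U$ through the same map. The antisymmetric part of $Y_m$ stays free, and the
general solution is
\begin{equation}\label{Y}
 Y_m{}^\rho{}_\nu=e^\rho_a\,\cD_me^a_\nu
\end{equation}
with arbitrary $\Omega_m$. The three terms containing $Y$ in (\ref{Ric2}) then
add up to $-e^\mu_a\cD_{(m}\cD_{n)}e^a_\mu$.

Second, we set $\Gamma=\mathring\Gamma+C$, where $\mathring\Gamma$ is the
Christoffel symbol of $g$ with $\partial_\mu\to D_\mu$. The term
$eH^{mn}(D_\rho+\mathring\Gamma_\rho)P^\rho_{mn}=H^{mn}D_\rho(eP^\rho_{mn})$
yields the first term of (\ref{action}). Let
$Q_\rho{}^m{}_n=H^{mp}P_{\rho\,pn}$, with trace $Q_\rho$, and let
$C_\rho=C^\sigma_{\sigma\rho}$ and $\tilde C^\rho=g^{\mu\nu}C^\rho_{\mu\nu}$.
Up to total derivatives, the terms containing $C$ or $L$ are $e$ times
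\begin{equation}\label{quad}
 (C_\rho+L_\rho)(\tilde C^\rho+Q^\rho)
 -g^{\mu\nu}\big(C^\rho_{\mu\sigma}C^\sigma_{\nu\rho}
 +L_\mu{}^p{}_qL_\nu{}^q{}_p+2L_\mu{}^p{}_qQ_\nu{}^q{}_p\big)\;.
\end{equation}
Varying $L$ and $C$ we find
\begin{equation}
\begin{split}
 2\,(L_\rho{}^m{}_n+Q_\rho{}^m{}_n)&=\delta^m_n\,(\tilde C_\rho+Q_\rho)\;,\\
 2\,g^{\sigma(\mu}C^{\nu)}_{\sigma\rho}&=\delta_\rho^{(\mu}
 \big(\tilde C^{\nu)}+Q^{\nu)}\big)+g^{\mu\nu}(C_\rho+L_\rho)\;.
\end{split}
\end{equation}
The trace of the first equation is $2(L_\rho+Q_\rho)=d\,(\tilde C_\rho+Q_\rho)$.
Contracting $\rho$ with $\mu$ in the second gives
$L_\rho+Q_\rho=-(\tilde C_\rho+Q_\rho)$. So both combinations vanish.
Contracting with $g_{\mu\nu}$ now gives $C_\rho=3Q_\rho$, and the unique
solution is
\begin{equation}\label{CL}
 L_\rho{}^m{}_n=-Q_\rho{}^m{}_n\;,\qquad
 C^\rho_{\mu\nu}=2\delta^\rho_{(\mu}Q_{\nu)}-g_{\mu\nu}Q^\rho\;.
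\end{equation}
On this solution (\ref{quad}) equals
$g^{\mu\nu}(Q_\mu Q_\nu+Q_\mu{}^p{}_qQ_\nu{}^q{}_p)$, which is the second line
of (\ref{action}).

Third, the terms not yet accounted for are
$e\,\big(R(\mathring\Gamma)+F^m_{\mu\nu}Y_m{}^{\mu\nu}\big)$. In $S$ the field
$\omega$ is auxiliary. Its equation is the third one in (\ref{CSeom}), which
is equivalent to
\begin{equation}\label{postulate}
 D_\mu e^a_\nu+\omega_\mu{}^a{}_be^b_\nu
 -\mathring\Gamma^\rho_{\mu\nu}e^a_\rho=0\;.
\end{equation}
Since $[D_\mu,D_\nu]=-\cL_{F_{\mu\nu}}$, the contracted integrability
condition of (\ref{postulate}) reads
\begin{equation}
 R(\mathring\Gamma)=e^\mu_ae^\nu_bR_{\mu\nu}{}^{ab}
 -F^m_{\mu\nu}\,e^\mu_ag^{\nu\sigma}\partial_me^a_\sigma\;.
\end{equation}
This is the improved Ricci scalar of \cite{HS1}. By (\ref{Y}) its last term
cancels against part of $F^m_{\mu\nu}Y_m{}^{\mu\nu}$, and we are left with
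\begin{equation}
 e\,e^\mu_ae^\nu_b\big(R_{\mu\nu}{}^{ab}+F^m_{\mu\nu}\Omega_m^{ab}\big)\,d^3x
 =\varepsilon_{abc}\,e^a\wedge R^{bc}+B_m\wedge F^m\;.
\end{equation}
This proves the claim, since only the dreibein has been inverted. The
derivation also shows that the dual vector of \cite{H1} is a component of the
higher-dimensional connection.

For later use we record the field equations of $P$ and $\Omega$. In matrix
notation, and with $b_{m\,\mu\nu}=Y_{m[\mu\nu]}$, they are
\begin{equation}\label{Peq}
 D_\mu H=2HP_\mu H+2H\tr(HP_\mu)\;,\qquad
 F^m_{\mu\nu}=-2H^{mn}b_{n\,\mu\nu}\;.
\end{equation}
Note that $b_m$ is independent of $\gamma$ and differs from $\Omega_m$ by a
function of the dreibein and its derivative. For positive definite $H$ the
connection $\nabla$ is on-shell the Levi-Civita connection of (\ref{KK}). Then
$\gamma$ is the Levi-Civita connection of $G$, and
\begin{equation}\label{aux}
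 b=-\tfrac12H^{-1}F\;,\qquad
 P_\mu=\tfrac12H^{-1}(D_\mu H)H^{-1}
 -\frac{\tr(H^{-1}D_\mu H)}{2(d+1)}\,H^{-1}\;.
\end{equation}
The singularity of the second-order formulations at $H=0$ arises only when
$P$, $\gamma$ or $\Omega$ is eliminated.

\subsection{Spin-2 symmetries}

Internal diffeomorphisms and local Lorentz transformations act in the standard
way, with $\gamma$ and $\Omega$ transforming as connections. The spin-2
symmetries are generated by $\xi=\xi^\mu(x,y)E_\mu$. They leave $S_1$
invariant, and hence also $S$ once $\omega$ is given by (\ref{postulate}). We
only have to express them in our variables.

Let $\zeta^\mu_m=\partial_m\xi^\mu$. The Lie derivative of (\ref{gothic})
gives the variations of $e$, $A$ and $H$ in (\ref{spin2}) below. The
coefficients in (\ref{conn}) would transform as scalars if the frame were
dragged along $\xi$. The actual frame differs from the dragged one by
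\begin{equation}\label{frame}
\begin{split}
 \delta E_\mu-[\xi,E_\mu]&=D_\mu\xi^\nu E_\nu-H^{mn}\zeta_{n\mu}\partial_m\;,\\
 -[\xi,\partial_m]&=\zeta^\nu_mE_\nu-\xi^\nu\partial_mA^n_\nu\,\partial_n\;.
\end{split}
\end{equation}
The terms without $\zeta$ complete the scalar variation to the gauged
diffeomorphism of \cite{H1}, that is, to the Lie derivative with
$\partial_\mu\to D_\mu$. Denote the rest of the variation by $\delta'$.
Inserting (\ref{frame}) into (\ref{conn}) gives
\begin{equation}
\begin{split}
 \delta'P^\rho_{mn}&=\partial_m\zeta^\rho_n-\gamma^p_{mn}\zeta^\rho_p
   +2\zeta^\nu_{(m}Y_{n)}{}^\rho{}_\nu\;,\\
 \delta'\gamma^p_{mn}&=2L_\nu{}^p{}_{(m}\zeta^\nu_{n)}
   +H^{pq}\zeta_{q\nu}P^\nu_{mn}\;,\\
 \delta'Y_m{}^\rho{}_\nu&=D_\nu\zeta^\rho_m+\Gamma^\rho_{\nu\sigma}\zeta^\sigma_m
   -L_\nu{}^p{}_m\zeta^\rho_p-H^{np}\zeta_{p\nu}P^\rho_{mn}\;.
\end{split}
\end{equation}
By (\ref{Y}), $\Omega_m$ is the antisymmetric part of
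$Y_m{}^\rho{}_\nu-e^\rho_a\partial_me^a_\nu$. Using (\ref{postulate}) one has,
up to a multiple of $\delta^\rho_\nu$,
\begin{equation}
 \delta'(e^\rho_a\partial_me^a_\nu)=D_\nu\zeta^\rho_m
 +\mathring\Gamma^\rho_{\nu\sigma}\zeta^\sigma_m
 -\zeta_m^\sigma\,\omega_\sigma{}^\rho{}_\nu\;.
\end{equation}
Substituting (\ref{Y}) and (\ref{CL}) we arrive at the complete rules
\begin{equation}\label{spin2}
\begin{split}
 \delta e^a_\mu&=\xi^\nu D_\nu e^a_\mu+D_\mu\xi^\nu e^a_\nu\;,\\
 \delta A^m_\mu&=\xi^\nu F^m_{\nu\mu}+H^{mn}\zeta_{n\mu}\;,\\
 \delta H^{mn}&=\xi^\nu D_\nu H^{mn}\;,\\
 \delta\Omega^{ab}_m&=\xi^\nu D_\nu\Omega^{ab}_m+\zeta^\nu_m\omega^{ab}_\nu
  +2H^{np}\big(\zeta_m^{[a}P^{b]}_{np}+\zeta_n^{[a}P^{b]}_{pm}\big)\;,\\
 \delta P^a_{mn}&=\xi^\nu D_\nu P^a_{mn}+e^a_\nu\,\cD_m\zeta^\nu_n
  +2\zeta^\nu_{(m}\cD_{n)}e^a_\nu\;,\\
 \delta\gamma^p_{mn}&=\xi^\nu D_\nu\gamma^p_{mn}
  +H^{pq}\big(\zeta^a_qP_{a\,mn}-\zeta^a_mP_{a\,nq}-\zeta^a_nP_{a\,mq}\big)\;.
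\end{split}
\end{equation}
Here $D_\nu\gamma^p_{mn}$ includes the term $-\partial_m\partial_nA^p_\nu$.
All variations are at most linear in $H$.

\section{Phases of the Kaluza-Klein theory}

We can now study the field equations for any value of the Higgs field. We
first show that its rank labels distinct phases. Then we turn to the phase
$H=0$ and to its relation with Einstein gravity.

\subsection{Rank of the Higgs field}

Varying the connection in (\ref{Pal}) gives
$\nabla_P\fg^{MN}=\delta_P^{(M}\nabla_Q\fg^{N)Q}$. The trace of this equation
implies $\nabla_Q\fg^{NQ}=0$. Whether or not $\fg$ is invertible, the field
equations are therefore
\begin{equation}\label{Paleom}
 \nabla_P\fg^{MN}=0\;,\qquad \hat R_{(MN)}=0\;.
\end{equation}
Parallel transport preserves the rank and signature of $\fg$. By
(\ref{gothic}), the rank $r$ and the signature of $H$ are then constant on a
connected spacetime. In particular, a solution with $H=0$ at one point has
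$H=0$ everywhere.

The image of $\fg$ is a parallel distribution of dimension $3+r$, and it is
integrable because $\nabla$ has no torsion. Choose local coordinates adapted
to its leaves. Equations (\ref{conn}) and (\ref{Ric1}) hold for any range of
the index $\mu$, so we may let $\mu$ run along the leaves, with $A=0$. As the
distribution is parallel, $U=L=0$. Then (\ref{Paleom}) states that $\Gamma$ is
the Levi-Civita connection of the leaf metric with density $\fg^{\mu\nu}$, and
that $R_{\mu\nu}(\Gamma)=0$. Thus the phase of rank $r$ is foliated by
Ricci-flat spaces of dimension $3+r$.

\subsection{Unbroken phase}

Every term of $S_H$ contains $H$. At $H=0$ the equations of $P$ and $\gamma$
are therefore satisfied identically, and those of $e,\omega,A,B$ are exactly
the Chern-Simons equations (\ref{CSeom}). The equation of $H$ itself becomes
\begin{equation}\label{Heq}
 D_\mu\big(eP^\mu_{mn}\big)
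 =e\,\big(e^\mu_a\,\cD_{(m}\cD_{n)}e^a_\mu-R_{(mn)}(\gamma)\big)\;.
\end{equation}
It does not restrict the Chern-Simons fields when $M_3=\mathbb{R}\times\Sigma$,
with coordinates $(t,x^i)$. Indeed, choose any $\gamma$ and set $P^i_{mn}=0$.
Then (\ref{Heq}) is a linear ordinary differential equation for $eP^0_{mn}$
along the flow of $E_0=\partial_t-A^m_0\partial_m$. This flow exists for all
$t$, since $K$ is compact. We have shown:

\medskip\noindent
\emph{On $\mathbb{R}\times\Sigma\times K$, for any surface $\Sigma$, the fields
$(e,\omega,A,B)$ extend to a solution of the full theory with $H=0$ if and
only if they solve the Chern-Simons equations.}
\medskip

The symmetries match as well. Consider the gauge transformation
$\delta\mathcal{A}=du+[\mathcal{A},u]$ with
$u=(0,\iota_\xi\omega;-\iota_\xi B,\iota_\xi e)$. From (\ref{coad}) and
(\ref{CSeom}) one obtains $\delta A=0$ and
\begin{equation}
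 \delta e^a=(D\iota_\xi+\iota_\xi D)e^a\;,\qquad
 \delta B_m=(D\iota_\xi+\iota_\xi D)B_m
 +\varepsilon_{abc}\,e^a\zeta^\nu_m\omega_\nu^{bc}\;.
\end{equation}
In view of (\ref{BOmega}), this is the on-shell form of (\ref{spin2}) at $H=0$.

The restoration of symmetry is visible on the density $\fg$. For positive
definite $H$ its stabilizer is a finite-dimensional isometry algebra. For
$g_{\mu\nu}=\eta_{\mu\nu}$ and $A=H=0$, in a chart of $K$, it is instead
invariant under all vector fields
\begin{equation}
 v^m(y)\,\partial_m+\big(\rho^\mu(y)-\lambda^\mu{}_\nu(y)x^\nu
 -x^\mu\,\partial_mv^m(y)\big)\partial_\mu\;.
\end{equation}
These realize the algebra of sec.~2 modulo the shifts. The dilatation that
accompanies $v$ gives $\rho$ weight one and leaves $\lambda$ with weight zero.
This explains the non-standard semi-direct product observed in \cite{H1}.

\subsection{Uplift to Ricci-flat metrics}

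The solutions of sec.~4.2 do not define a metric on $M_3\times K$, so we still
have to ask whether Einstein gravity comes close to them. Let
$\mathcal{U}\subset M_3$ be open. We call a Chern-Simons solution a
\emph{regular limit} on $\mathcal{U}$ if there are solutions of $S$ on
$\mathcal{U}\times K$ with positive definite Higgs fields $H_j$, and numbers
$\kappa_j\to0$, such that
\begin{itemize}
\item their fields $e,\omega,A,B$ converge to the given solution,
\item their fields $P$ and $\gamma$ converge,
\item $H_j/\kappa_j^2$ converges to a positive definite field $h$.
\end{itemize}
Convergence means uniform convergence of all derivatives on compact sets. The
members of the sequence are Ricci-flat metrics, and the last condition says
that all directions of $K$ decompactify at the same rate. We are going to prove
the following criterion.

\medskip\noindent
\emph{Consider a Chern-Simons solution on $\mathbb{R}\times\Sigma\times K$,
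with $\Sigma$ connected and the surface $t=0$ spacelike for all $y$. Let
$\mathcal{C}\neq\Sigma$ be a compact connected subset of this surface. The
solution is, up to a shift $B\to B+D\sigma$, a regular limit on some
neighborhood of $\mathcal{C}$ if and only if}
\begin{equation}\label{crit}
 D_\mu h^{mn}=0
\end{equation}
\emph{has a positive definite solution of weight $-2$ over some neighborhood
of $\mathcal{C}$. Every such $h$ occurs as a limit of $H_j/\kappa_j^2$.}
\medskip

By (\ref{HG}), the condition means that the holonomy of the flat connection
$A$ preserves a Riemannian metric on $K$. For $A=0$ it holds for every metric
on $K$, whatever its curvature, and the $y$-dependence of the flat spacetimes
$(e,\omega)$ is not further restricted.

The condition can also fail. Take $K=S^1$ and
$\Sigma=\mathbb{R}^2\setminus\{0\}$ with polar angle $\vartheta$, and set
\begin{equation}
 A=\sin y\;d\vartheta\;,\qquad e^a=dx^a-x^a\cos y\;d\vartheta\;,\qquad
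 \omega=B=0\;.
\end{equation}
Here $e=1$, and $e^a=Dx^a$ if $x^a$ is given weight one, so (\ref{CSeom})
holds. At $y=0$ equation (\ref{crit}) gives $\partial_\vartheta h=-4h$, which
has no positive periodic solution.

Necessity of (\ref{crit}) follows at once upon dividing the first equation in
(\ref{Peq}) by $\kappa_j^2$. To prove sufficiency we construct an approximate
solution and then correct it. We replace $\Sigma$ by a connected, non-compact,
relatively compact neighborhood of $\mathcal{C}$ over whose closure $h$ is
defined, take $|t|$ small, and use the gauge $A_0=0$.

We begin by fixing the shift. It changes the two-form $b_m$ by a non-zero
constant multiple of $*D\sigma_m$, where $*$ is the Hodge operator of $g$. In a
local gauge $A=0$, the condition $Db_m=0$ is therefore an inhomogeneous wave
equation for $\sigma_m$ at each $y$. We solve it with $\sigma=0$ at $t=0$,
choosing the normal derivative so that $b_{m\,ij}=0$ there. The local solutions
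depend smoothly on $y$ and patch by uniqueness. Now $f^m=-2h^{mn}b_n$
satisfies $Df=0$ and $f_{ij}|_{t=0}=0$. Consequently
\begin{equation}\label{a}
 a^m=\Big(\int_0^tf^m_{0i}\,dt\Big)dx^i\qquad\text{obeys}\qquad
 Da^m=-2h^{mn}b_n\;.
\end{equation}

Let $G$ be the metric associated with $h$ by (\ref{HG}), and define
\begin{equation}\label{app}
 \cG_\kappa=\frac{g_{\mu\nu}dx^\mu dx^\nu}{\det G}
 +\frac{G_{mn}}{\kappa^2}\,(dy^m+A^m+\kappa^2a^m)(dy^n+A^n+\kappa^2a^n)\;.
\end{equation}
After a constant rescaling, this metric has the Kaluza-Klein fields $e$,
$A+\kappa^2a$ and $H=\kappa^2h$. Their derivatives are
$F=\kappa^2Da+O(\kappa^4)$ and $DH=-\kappa^4\cL_ah$. By (\ref{aux}) and
sec.~3.2, the Levi-Civita connection of $\cG_\kappa$ is thus smooth in
$\kappa^2$ at $\kappa=0$. By (\ref{a}) its limit contains the prescribed field
$B$.

The limiting configuration has $H=0$, satisfies $\nabla\fg=0$, and solves the
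equations of $e$ and $A$. According to (\ref{Pal}) and (\ref{gothic}) these
equations are $\hat R_{\mu\nu}=\hat R_{\mu m}=0$. For $\cG_\kappa$ we conclude
that $\hat R_{\mu\nu}$ and $\hat R_{\mu m}$ are $O(\kappa^2)$, while
$\hat R_{mn}=O(1)$. Now pass to the \emph{scaled frame}
$(E_\mu,\kappa\partial_m)$, with $E_\mu$ built from the flat connection $A$. In
this frame $\cG_\kappa$ has a non-degenerate limit, and
\begin{equation}\label{error}
 \mathrm{Ric}(\cG_\kappa)=O(\kappa^2)\;.
\end{equation}
Here and below such estimates include all derivatives with respect to $x$
and $y$.

We prove in the appendix that for small $\kappa$ there is an exactly
Ricci-flat metric $\cG_\kappa+u_\kappa$ on $\mathcal{U}\times K$. The
neighborhood $\mathcal{U}$ of $\mathcal{C}$ is independent of $\kappa$, and
$u_\kappa=O(\kappa^2)$ in the scaled frame. After the same constant rescaling,
the Kaluza-Klein fields of this metric are
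\begin{equation}
 e_\kappa=e+O(\kappa^2)\;,\qquad A_\kappa=A+\kappa^2a+O(\kappa^3)\;,\qquad
 H_\kappa=\kappa^2h+O(\kappa^4)\;.
\end{equation}
It follows from (\ref{postulate}), (\ref{aux}) and (\ref{a}) that
$\omega_\kappa\to\omega$, that $B_\kappa\to B$, and that $\gamma_\kappa$
converges. Moreover, (\ref{crit}) implies $DH_\kappa=O(\kappa^4)$, so that
$P_\kappa$ is bounded together with all its derivatives. By the
Arzel\`a-Ascoli theorem it converges along a sequence $\kappa_j\to0$. This
completes the proof. Since the field equations are polynomial, the limit is
one of the solutions of sec.~4.2.

\section{Conclusions and Discussion}

We have written gravity on $M_3\times K$ as the Chern-Simons theory of
\cite{H1,H2} coupled polynomially to a Higgs field. The action and the spin-2
transformations are regular for every value of this field. The Kaluza-Klein
theory and the Chern-Simons theory are then two phases of one action, and
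setting $H=0$ is a consistent truncation. The rank of $H$ is conserved, so no
smooth classical solution passes from one phase to the other. The unbroken
phase is nevertheless approached by Ricci-flat metrics, and (\ref{crit})
determines which of its solutions arise as regular limits.

The results have three restrictions. First, the criterion of sec.~4.3 does not
cover the whole of a closed spatial surface, although it applies to the
complement of an arbitrarily small disc. On a closed surface the estimate
(\ref{coercive}) is lost, and we have not determined whether further
conditions arise. Second, we have not classified limits in which the
directions of $K$ grow at different rates. Third, we have treated pure gravity
without a cosmological constant, which would contribute the non-polynomial
term $e\,(\det H)^{1/(d+1)}$.

It would be interesting to extend the construction to the $E_{8(8)}$ theory
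of \cite{HS2,HS3}. There $H^{mn}$ corresponds to the block of the generalized
metric that contracts the internal derivatives. Our result suggests sending
only this block to zero, in a first-order form of the action.

\appendix
\section{Appendix: Existence of the exact solutions}

Here we correct the metric (\ref{app}) to a Ricci-flat one. The difficulty is
that the Einstein equations lose their internal derivatives as $\kappa\to0$,
whereas we need uniform bounds on all $y$-derivatives of the correction. We
first solve the constraints, using the adjoint of their linearization as in
\cite{FM,CS}, and then the evolution equations. The symbol $\lesssim$ denotes
an inequality up to a constant independent of $\kappa$.

\paragraph{Setting.}
Choose compact connected surfaces $\Sigma_1\subset\Sigma_2\subset\Sigma$ with
smooth boundaries, such that $\mathcal{C}$ lies in the interior of $\Sigma_1$
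and $\Sigma_1$ in the interior of $\Sigma_2$. The boundaries are non-empty
because $\Sigma$ is connected and non-compact. Let $\bar\Sigma$ be the double
of $\Sigma_2$. Pull back $A$ and $G$ by a smooth map $\bar\Sigma\to\Sigma_2$
that is the identity on $\Sigma_1$. This preserves $F=0$ and $DG=0$. Extend $g$
and $a$ from $\Sigma_1$ in any way that keeps the slices spacelike. Then
$\cG_\kappa$ is defined for small $|t|$ on the closed manifold
$N=\bar\Sigma\times K$, and (\ref{error}) holds over $\Sigma_1$. Fix a function
$0\leq\chi\leq1$ on $\bar\Sigma$ that is supported in $\Sigma_1$ and equals one
near $\mathcal{C}$.

We cover $N$ by finitely many charts in which $A=0$ and $G=G(y)$. Tensor
components refer to the scaled frame
$\hp=(\partial_t,\partial_i,\kappa\partial_m)$, whose transition matrices do
not depend on $\kappa$. Since this is the coordinate frame of
$(t,x^i,y^m/\kappa)$, connections and curvatures are given by the usual
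formulas with $\partial\to\hp$. Those of $\cG_\kappa$ are uniformly bounded
with all derivatives. We write $\|w\|_{s,k}$ for the sum of the ordinary
Sobolev $W^{k,2}(N)$ norms of $w$ and of its spatial $\hp$-derivatives up to
order $s$. In non-linear estimates we take $k$ even and $k>\frac12\dim N+1$.
Products and compositions with smooth functions are then controlled in
$W^{k,2}$, with constants independent of $\kappa$.

\paragraph{Linearized constraints.}
Let $z=(\mathsf{q},\mathsf{k})$ be the metric and second fundamental form
induced by $\cG_\kappa$ at $t=0$. In this paragraph and the next, $\nabla$ is
the Levi-Civita connection of $\mathsf{q}$ and $I,J,L$ are indices on $N$.
Adjoints refer to $\kappa^d$ times the volume form of $\mathsf{q}$. The
constraint map is
\begin{equation}
 \Phi(\mathsf{q},\mathsf{k})=\big(R(\mathsf{q})-|\mathsf{k}|^2
 +(\tr\mathsf{k})^2,\;\operatorname{div}\mathsf{k}-d\tr\mathsf{k}\big)\;.
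\end{equation}
Its components are components of the Einstein tensor, so
$\chi\Phi(z)=O(\kappa^2)$. The adjoint of its linearization $\Phi'$ acts on a
pair $w=(\psi,X)$ of a function and a vector field. It has the two components
\begin{equation}
\begin{split}
 (T_1w)_{IJ}&=\nabla_I\nabla_J\psi-\mathsf{q}_{IJ}\nabla^L\nabla_L\psi
   +(\text{terms of order}\leq1)\;,\\
 (T_2w)_{IJ}&=-\nabla_{(I}X_{J)}+\mathsf{q}_{IJ}\nabla_LX^L
   +(\text{terms of order }0)\;.
\end{split}
\end{equation}
Set $Tw=(T_1w,T_2w,\nabla T_2w)$ and $jw=(w,\nabla w)$. The trace terms can be
removed algebraically because $\dim N>1$. In addition, up to curvature terms,
\begin{equation}
 \nabla_I\nabla_JX_L=\nabla_I\nabla_{(J}X_{L)}+\nabla_J\nabla_{(I}X_{L)}
 -\nabla_L\nabla_{(I}X_{J)}\;.
\end{equation}
Hence we have the pointwise bound
\begin{equation}\label{pointwise}
 |\nabla jw|\lesssim|Tw|+|jw|\;.
\end{equation}
Apply Gronwall's inequality to (\ref{pointwise}) along the coordinate lines of
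a rectangle in $\bar\Sigma$, at fixed $y$, and then integrate over $K$. This
bounds the $L^2$ norm of $jw$ over the rectangle by that of $Tw$ and by that of
$jw$ over any fixed smaller rectangle. As $\bar\Sigma$ is connected, finitely
many overlapping rectangles carry this bound from the open set where $\chi=0$
to all of $\bar\Sigma$. Using (\ref{pointwise}) once more, we obtain
\begin{equation}\label{coercive}
 \|w\|_{2,0}^2\lesssim\langle w,\cP w\rangle\;,\qquad
 \cP=T^*T+j^*(1-\chi)j\;.
\end{equation}
The operator $\cP$ is of fourth order in $\hp$, and by (\ref{pointwise}) it is
uniformly elliptic in the coordinates $(x^i,y^m/\kappa)$. Being self-adjoint
and positive on a closed manifold, it is invertible.

Next we show that, for even $k$,
\begin{equation}\label{uniform}
 \|w\|_{4,k}\lesssim\|\cP w\|_{0,k}\;.
\end{equation}
Let $\Delta$ be the covariant Laplacian of $G$ along $K$. It is globally
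defined, and it commutes with $\partial_i$ because $DG=0$. Its commutator with
a coefficient of $\cP$ has order one in $\partial_y$. Its commutator with
$\kappa\partial_m$ has order one in $\partial_y$ and order one in $\hp$. Thus
$[\Delta^{k/2},\cP]$ has order at most four in $\hp$ and $k-1$ in $\partial_y$.
We apply (\ref{coercive}) to $\Delta^{k/2}w$ and, in the commutator term,
integrate two of the derivatives $\hp$ by parts. This gives
\begin{equation}
 \|\Delta^{k/2}w\|_{2,0}\lesssim\|\cP w\|_{0,k}
 +\sum_{l<k}\|\partial_y^lw\|_{2,0}\;.
\end{equation}
Ellipticity of $\Delta$ on $K$, interpolation in $y$ and (\ref{coercive}) then
imply $\sum_{l\leq k}\|\partial_y^lw\|_{2,0}\lesssim\|\cP w\|_{0,k}$.

Finally, let $\partial^\alpha$ be an ordinary derivative of order $l\leq k$ in
a chart. The commutator $[\cP,\partial^\alpha]w$ is bounded by
$\|w\|_{4,l-1}$. The $L^2$ norm of $\partial^\alpha w$ has the same bound,
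unless $\partial^\alpha$ contains only $y$-derivatives, in which case it has
just been estimated. The interior elliptic estimate for $\partial^\alpha w$,
summed over balls of fixed size in the coordinates $(x^i,y^m/\kappa)$,
therefore gives $\|w\|_{4,l}\lesssim\|\cP w\|_{0,k}+\|w\|_{4,l-1}$. The last
term is absent for $l=0$, and (\ref{uniform}) follows by induction.

\paragraph{Non-linear constraints.}
Define $\mathcal{R}w=\big(T_1w,(1+\nabla^*\nabla)T_2w\big)$, so that
$\Phi'\mathcal{R}=T^*T$. We solve
\begin{equation}\label{modified}
 \Phi(z+\mathcal{R}w)+j^*(1-\chi)jw=(1-\chi)\Phi(z)\;.
\end{equation}
This equation has the form $\cP w=-\chi\Phi(z)-\mathcal{Q}(w)$. Here
$\mathcal{Q}$ is a smooth function of the $\hp$-derivatives of $w$ up to order
four, and it vanishes quadratically at $w=0$. On a small ball of fixed radius
it satisfies
\begin{equation}
 \|\mathcal{Q}(w)-\mathcal{Q}(w')\|_{0,k}\lesssim
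 \big(\|w\|_{4,k}+\|w'\|_{4,k}\big)\|w-w'\|_{4,k}\;.
\end{equation}
By (\ref{uniform}) and the contraction principle there is, for small $\kappa$,
a solution with $\|w\|_{4,k}\lesssim\kappa^2$. It is smooth by elliptic
regularity. Uniqueness for the lowest admissible $k$ shows that the same
solution obeys this bound for every $k$ as $\kappa\to0$. By (\ref{modified})
the data $z+\mathcal{R}w$ satisfy the vacuum constraints over a fixed
neighborhood of $\mathcal{C}$.

\paragraph{Evolution.}
For $\cG'=\cG_\kappa+u$ let
$V^M=\cG'^{PQ}\big(\Gamma^M_{PQ}(\cG')-\Gamma^M_{PQ}(\cG_\kappa)\big)$, and
consider
\begin{equation}\label{reduced}
 R_{MN}(\cG')-\nabla'_{(M}V_{N)}=(1-\chi)R_{MN}(\cG_\kappa)\;.
\end{equation}
This is a quasilinear wave system,
\begin{equation}\label{wave}
 \cG'^{PQ}\hp_P\hp_Qu=\mathcal{N}(u,\hp u)+2\chi\,\mathrm{Ric}(\cG_\kappa)\;,
 \qquad\mathcal{N}(0,0)=0\;,
\end{equation}
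whose coefficients are smooth uniformly in $\kappa$. At $t=0$ we prescribe the
data $z+\mathcal{R}w$ and keep the lapse and shift of $\cG_\kappa$. Their time
derivatives are fixed algebraically by $V=0$. Then $u$ and $\partial_tu$ are
initially $O(\kappa^2)$.

We use two standard facts \cite{Ringstrom}. A quasilinear wave system has a
unique smooth local solution, which continues as long as the system stays
uniformly hyperbolic and the $C^2$ norm of the solution stays bounded.
Moreover, where the right-hand side of (\ref{reduced}) vanishes, $V$ obeys a
homogeneous wave equation, and its Cauchy data vanish if $V=0$ and the
constraints hold initially.

Let $\mathcal{E}=\|u\|_{1,k}+\|\partial_tu\|_{0,k}$. Divide (\ref{wave}) by
$\cG'^{00}$, localize with a partition of unity, and apply up to $k$ ordinary
spatial derivatives. In the commutator terms every second derivative
$\hp\hp u$ has a spatial index. It is therefore a bounded multiple of an
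ordinary derivative of $\hp u$, and it carries at most $k-1$ further
derivatives. These terms and $\mathcal{N}$ are thus bounded by a multiple of
$\mathcal{E}$, as long as $\mathcal{E}$ lies below a threshold independent of
$\kappa$. The energy inequality for the wave operator gives
\begin{equation}
 \mathcal{E}(t)\lesssim\mathcal{E}(0)
 +\Big|\int_0^t\big(\mathcal{E}(t')+\kappa^2\big)dt'\Big|\;.
\end{equation}
By Gronwall's inequality, for small $\kappa$ the solution exists on a fixed
time interval and satisfies $\mathcal{E}\lesssim\kappa^2$. This holds for every
$k$ as $\kappa\to0$, and higher time derivatives are estimated from
(\ref{wave}). So $u=O(\kappa^2)$ with all derivatives.

By the second fact, $V=0$ in the domain of dependence of the part of the
initial slice where $\chi=1$. The speed of causal curves along $\bar\Sigma$ is
bounded uniformly in $\kappa$. This domain therefore contains
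$\mathcal{U}\times K$ for a fixed neighborhood $\mathcal{U}$ of $\mathcal{C}$.
There (\ref{reduced}) reduces to $\mathrm{Ric}(\cG')=0$, which is the statement
used in sec.~4.3.

\end{document}
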